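# The isoperimetric peak of complete trees by counting levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonato, Mandic, Marbach and Ritchie proved that the complete $q$-ary tree of depth $d$ has vertex-isoperimetric peak $d$ when $q\ge5$, and gave close bounds when $q\le4$. Their proof uses three kinds of compression to find the structure of an optimal set. We give a half-page proof for $q\geq 5$ that only counts the vertices of an arbitrary set on each level. We also give short proofs of their bounds for $q\le4$, with better constants, and show that the peak of the binary tree is $\frac12(d-\log_2d)+O(1)$.

## 1. Introduction

Let $T$ be the complete $q$-ary tree of depth $d$, where $q\ge2$ and $d\ge1$, and let $V$ be its vertex set. Level $i$ has $q^i$ vertices, for $0\le i\le d$. The *boundary* $\partial S$ of $S\subseteq V$ is the set of vertices outside $S$ with a neighbour in $S$. The *isoperimetric peak* of $T$ is
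$$\Phi=\max_{0\le s\le |V|}\ \min_{|S|=s}|\partial S|.$$

**Previous results.** The bound $\Phi\le d$, and the bound $\Phi\le\lceil d/2\rceil$ for $q=2$, come from standard vertex orderings [1, 3]. Lower bounds were found by Otachi and Yamazaki [4], by Bharadwaj and Chandran [1] (of order $d/\sqrt q$), and by Vrt'o [5] (namely $\frac3{40}(d-2)$). The best known results are those of Bonato, Mandic, Marbach and Ritchie [2]:

- for $q\ge5$, $\ \Phi=d$;
- for $q\in\{3,4\}$, $\ \Phi=d-\log_qd+\varepsilon$ with $-1-\log_q2\le\varepsilon\le3$;
- for $q=2$, $\ \frac12\big(d-\log_2(3d)-3\big)\le\Phi\le\lceil d/2\rceil$.

The lower endpoint for $\varepsilon$ above is the one proved in [2, Theorem 15]. In [2, Theorem 5] it is misprinted as $1-\log_q2$. That version is false at $d=1$, and the appendix shows that it is false for infinitely many $d$, for both values of $q$.

We prove the following theorem, which contains all three results.

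**Theorem.** *Let $d\ge1$.*

*(a) If $q\ge5$, then $\Phi=d$.*

*(b) If $q\in\{3,4\}$, then*
$$d-\log_qd-1\ \le\ \Phi\ \le\ d-\lfloor\log_q(d/2)\rfloor .$$
*In particular, $-1\le\varepsilon<1+\log_q2$.*

*(c) If $q=2$, then*
$$\frac{d-\log_2(3d)}2\ \le\ \Phi\ \le\ \min\left\{\Big\lceil\frac d2\Big\rceil,\ \Big\lceil\frac{d-\log_2d+3}2\Big\rceil\right\}.$$

**What is new.** The main contribution is the proof. The argument in [2] develops left, down and aeolian compressions, derives a structure theorem for compressed sets, and then runs three separate arguments along root-to-leaf paths. Here every lower bound follows from the one-line inequality (1) below, which holds for every set. No outside result is used.

The constants in (b) and the lower bound in (c) also improve on [2]. The second upper bound in (c) appears to be new, and it closes the logarithmic gap left in [2].

Two ideas are taken from [2]. One is the choice of set sizes for the lower bounds, exactly for $q\ge5$ and approximately for $q\le4$. The other is to adjust the size of a set along a path, as in Lemma 2.

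**Notation and the level inequality.** Put $n_i=(q^i-1)/(q-1)$. Then $n_0=0$ and $n_{i+1}=qn_i+1$, and a complete tree of depth $h$ has $n_{h+1}$ vertices.

Write $z^+=\max(z,0)$ and $z^-=\max(-z,0)$. For a sequence $u_0,\dots,u_d$, put $U=\sum u_i$ and $U^\pm=\sum u_i^\pm$, so that $U=U^+-U^-$. Define $W$ and $W^\pm$ from $w_0,\dots,w_d$ in the same way.

Given $S\subseteq V$, let $R=V\setminus(S\cup\partial S)$. Let $x_i,b_i,y_i$ be the numbers of vertices of $S,\partial S,R$ on level $i$, so $x_i+b_i+y_i=q^i$. No edge joins $S$ to $R$. Counting the children of the vertices of $S$ on level $i$, and likewise those of $R$, gives
$$x_{i+1}+b_{i+1}\ge qx_i,\qquad y_{i+1}+b_{i+1}\ge qy_i\qquad(0\le i<d).\tag{1}$$

## 2. Proof of (a)

*Upper bound.* List the vertices in post-order, so that every subtree is an interval ending with its root. The boundary of the initial segment ending at $v$ consists of proper ancestors of $v$. Hence $\Phi\le d$.

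*Lower bound.* Let $S$ be any set of size $2(n_0+\dots+n_d)$; such sets exist because $2n_i<q^i$. Define the integers
$$u_i=x_i-2n_i,\qquad w_i=y_i-(q-3)n_i .$$
Then $U=0$ and $u_i+w_i=1-b_i$. Thus $|\partial S|=d+1-W$, and it suffices to show that $W\le1$.

In these variables, (1) reads
$$-w_{i+1}\ge qu_i-3,\qquad -u_{i+1}\ge qw_i-(q-2).$$
Since $q\ge5$, we have $qz-3\ge qz-(q-2)\ge2z$ for every integer $z\ge1$. Therefore
$$w_{i+1}^-\ge2u_i^+,\qquad u_{i+1}^-\ge2w_i^+\qquad(0\le i<d).\tag{2}$$

As $u_d+w_d\le1$, at least one of $u_d,w_d$ is nonpositive. Suppose that $w_d\le0$. Summing (2), and using $w_d^+=0$ and $u_d^+\le1+w_d^-\le 1+W^-$, we get
$$U^-\ge2W^+,\qquad U^+\le\tfrac12W^-+u_d^+\le1+2W^-.$$
Subtracting gives $U+2W\le1$. If instead $u_d\le0$, the same argument with $u$ and $w$ exchanged gives $W+2U\le1$. Since $U=0$, in both cases $W\le1$. ∎

## 3. The lower bounds in (b) and (c)

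From now on $q\le4$. Put $\gamma=2$ if $q=2$, and $\gamma=1$ otherwise. Let $\theta=1/(q^\gamma-1)$.

Let $S$ be any set of size $\lfloor\theta|V|\rfloor$, and let $k=|\partial S|$. The set $S$ is nonempty and proper, so $k\ge1$. We may assume that $\gamma k\le d$, since otherwise $k$ already exceeds the claimed bound. This time define the real numbers
$$u_i=x_i-\theta q^i,\qquad w_i=y_i-(1-\theta)q^i,\qquad e_i=\max(u_i,w_i).$$
Then $u_i+w_i=-b_i$, and (1) gives
$$u_i+b_i\ge qu_{i-1},\qquad w_i+b_i\ge qw_{i-1}\qquad(1\le i\le d).\tag{3}$$
Also $-1<U\le0$ and $U+W=-k$, so both $U$ and $W$ are at least $-k$. We bound $e_d$ from both sides.

**Lemma 1.** *Let $D_i=i-\gamma(b_0+\dots+b_i)$. If $D_i\ge0$, then $e_i\ge\theta q^{D_i}$.*

*Proof.* Use induction on $i$. With $D_{-1}=-1$, we have $D_i=D_{i-1}+1-\gamma b_i$.

If $D_{i-1}<0$, then $D_i\ge0$ forces $b_i=D_i=0$. So $e_i=|x_i-\theta q^i|\ge\theta$, because $\theta q^i=q^i/(q^\gamma-1)$ is not an integer.

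If $D_{i-1}\ge0$, then (3) and the induction hypothesis give
$$e_i\ge qe_{i-1}-b_i\ge\theta q^{D_i+\gamma b_i}-b_i\ge\theta q^{D_i}.$$
The last step uses $\theta(q^{\gamma b}-1)=\sum_{j=0}^{b-1}q^{\gamma j}\ge b$. ∎

In particular, $e_d\ge\theta q^{d-\gamma k}>0$. The rest of the argument is symmetric in $u$ and $w$, so suppose that $e_d=u_d$. Then $w_d\le-e_d<0$.

By (3), $qw_{i-1}^+\le w_i^++b_i$. Summing and using $w_d^+=0$ gives $(q-1)W^+\le k$. Hence
$$-k\le W\le W^++w_d\le\frac{k}{q-1}-e_d,$$
and so
$$\theta q^{d-\gamma k}\le e_d\le\frac{qk}{q-1}.$$
For $q\in\{3,4\}$ this gives $q^{d-k}\le qk\le qd$. For $q=2$ it gives $2^{d-2k}\le6k\le3d$. Taking logarithms proves both lower bounds. ∎

## 4. The upper bounds in (b) and (c)

We first recall the standard ordering of a complete tree of positive depth with root $\rho$.

- If $q\ge3$ or the depth is $1$, use the order $T_1,\dots,T_q,\rho$, where the $T_j$ are the subtrees below $\rho$.
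- Otherwise use the order $T_1,T_2,\ell,\rho,T_3,T_4,r$. Here $\ell,r$ are the children of $\rho$, the subtrees below $\ell$ are $T_1,T_2$, and those below $r$ are $T_3,T_4$.

The $T_j$ are called *blocks*, and each is ordered recursively.

An initial segment $S$ *splits* a block if it contains some but not all of its vertices. Inspection of the two orders shows the following. If $S$ splits no block, then $|\partial S|\le1$. If $S$ splits a block $K$ hanging from the vertex $p$, then $p\notin S$, and $\partial S\setminus\{p\}$ is the boundary of $S\cap K$ within $K$.

Iterating, we get $T=K_0\supset K_1\supset\dots\supset K_m$, where $K_i$ is the block of $K_{i-1}$ split by $S$, and $S$ splits no block of $K_m$. Let $p_i\notin S$ be the vertex from which $K_i$ hangs. Then
$$\partial S\text{ consists of some of }p_1,\dots,p_m\text{ and at most one vertex of }K_m.\tag{4}$$
A single vertex cannot be split, so $K_i$ has depth $d-\gamma i\ge1$. Thus $|\partial S|\le m+1\le\lceil d/\gamma\rceil$, which is the known bound $\Phi\le\lceil d/\gamma\rceil$.

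**Lemma 2.** *If $k$ is an integer with $1\le k\le d/\gamma$ and $n_{d-\gamma k+1}\le k$, then $\Phi\le k$.*

*Proof.* Given an initial segment $S$, we find a set of the same size with at most $k$ boundary vertices. If $m<k$, take $S$ itself. Otherwise partition $V$ into
$$P=\{p_1,\dots,p_k\},\qquad K=K_k,\qquad L=S\setminus K,\qquad M=V\setminus(P\cup K\cup L).$$
The only outside neighbour of $K$ is $p_k$, and by (4) no edge joins $L$ to $M$. By hypothesis, $|K|\le k$.

Each of $p_1,\dots,p_{k-1}$ has at most three neighbours outside $P$. For $q=2$ this holds because all degrees are at most three. For $q\in\{3,4\}$ it holds because $P$ is a path starting at the root.

Among these $k-1$ vertices, let $X$ consist of those with at most one neighbour in $M$, and $Y$ of those with at most one neighbour in $L$. Each of the $k-1$ vertices lies in $X\cup Y$. Put $a=|K\cap S|$ and $c=|K\setminus S|$. Then $a+c\le k\le|X|+|Y|+1$, so $a\le|X|$ or $c\le|Y|$.

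- If $a\le|X|$, choose $X'\subseteq X$ of size $a$ and take $L\cup X'$. Its boundary lies in $P\setminus X'$ together with at most $a$ vertices of $M$.
- If $c\le|Y|$, choose $Y'\subseteq Y$ of size $c$, and choose $Z\subseteq L\cup K$ of size $c$ containing all neighbours of $Y'$ in $L$. Take $(L\cup K)\setminus Z$. Its boundary lies in $(P\setminus Y')\cup Z$.

In both cases the set has size $|S|$ and at most $k$ boundary vertices. ∎

*Part (b).* The case $d=1$ follows from $\Phi\le d$. For $d\ge2$, let $h=\lfloor\log_q(d/2)\rfloor\geq 0$. Then
$$n_{h+1}+h\le q^h+2n_h<2q^h\le d,$$
so Lemma 2 applies with $k=d-h$.

*Part (c).* Let $k=\lceil(d-\log_2d+3)/2\rceil$. If $2k>d$, then $\Phi\le\lceil d/2\rceil\le k$. Otherwise
$$n_{d-2k+1}<2^{d-2k+1}\le d/4\le k,$$
where the last step uses $\log_2d\le d/2+3$. So Lemma 2 applies. This completes the proof of the Theorem. ∎

## Appendix: the misprinted endpoint

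This appendix is not needed for the Theorem. It shows that $\varepsilon<1-\log_q2$ for infinitely many $d$, for both $q=3$ and $q=4$. It suffices to find, for each $h\ge1$, a depth $d<q^{h+1}/2$ with $\Phi\le d-h$.

For $q=4$, take $d=n_{h+1}+h<2\cdot4^h$ and apply Lemma 2 with $k=d-h$.

For $q=3$, take $d=n_{h+1}=(3^{h+1}-1)/2\ge4h$ and $k=d-h$. Follow the proof of Lemma 2, where now $a+c=|K|=d$. For $j=0,1,2$, let $z_j$ be the number of vertices among $p_1,\dots,p_{k-1}$ with exactly $j$ neighbours in $L$, and hence $2-j$ in $M$.

The vertices counted by $z_0$ are not in $\partial S$. So if $z_0\ge h$, then (4) gives $|\partial S|\le d-h$. Otherwise $z_1+z_2\ge d-2h\ge d/2$, and therefore
$$c\le z_1\le|Y|\qquad\text{or}\qquad a\le z_1+2z_2=|X|+z_2.$$
The only case not covered in the proof of Lemma 2 is $|X|<a\le|X|+z_2$. Here $L\cup X$ has at most $k-z_2$ boundary vertices. Add $a-|X|$ further vertices one at a time, always choosing a deepest missing vertex. Each step adds at most that vertex's parent to the boundary, so the final set has size $|S|$ and at most $k$ boundary vertices.
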